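\documentclass[prd,aps,nofootinbib,eqsecnum,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,bm}
\allowdisplaybreaks
\def\eae{Einstein-{\AE}ther }

\begin{document}

\title{Radiation reaction and energy balance for compact binaries in Einstein-{\AE}ther gravity:\\
the complete 2.5 post-Newtonian force and the dipole tail}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the radiation-reaction force on nonspinning compact bodies in \eae theory through 2.5 post-Newtonian (PN) order, for general values of the four coupling constants. The force is computed in the near zone, with each of the three wave modes propagating at its own speed. The work that it does balances the far-zone energy flux at both $-1$PN and $0$PN orders. This corrects a recent near-zone calculation by Taherasghari and Will, and completes the published far-zone formulas by supplying the PN corrections to the spin-0 and spin-1 dipole moments. For binaries we give the acceleration and the losses of energy and angular momentum in closed form. We then carry the energy loss to $0.5$PN order by computing the tail of the dipole radiation. In addition to the usual Coulomb enhancement, the tail contains a negative term, due to conversion between spin-0 and spin-1 waves in the Newtonian field of the system. We obtain the resulting period decay for orbits of any eccentricity and the frequency sweep for circular orbits.
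\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\eae theory, introduced by Jacobson and Mattingly \cite{JM01}, couples the metric to a unit timelike vector field, and has become the standard setting for tests of Lorentz invariance in gravity. Its parametrized post-Newtonian parameters differ from those of general relativity (GR) only through preferred-frame effects \cite{FJ06}. Its waves come in spin-2, spin-1 and spin-0 varieties, with three different speeds \cite{JM04}. Foster calculated the energy that they carry away from weakly gravitating and from compact systems \cite{F06,F07}. He found dipole radiation, of $-1$PN order relative to the quadrupole flux of GR, together with monopole and quadrupole radiation of $0$PN order. Formulas of this kind underlie binary-pulsar bounds and waveform models \cite{Y14,SY18,Z20,G21,V26}. They evaluate each multipole moment at its lowest order.

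Taherasghari and Will \cite{TW1,TW2} pointed out that this is insufficient at $0$PN order, because the PN correction to the dipole flux is formally as large as the quadrupole flux. They integrated the field equations in the near zone, for theories whose spin-2 waves travel at the speed of light, and obtained the reaction force through 2.5PN order. However, their energy loss disagreed with the far-zone flux even at $-1$PN order, where it did not contain the speed of the spin-0 waves. They left open whether one of the calculations was at fault or whether energy balance fails in this theory.

Two recent papers bear on this question. Albertini, Vaglio and Barausse \cite{AVB26} showed in simulations of spherical collapse that the spin-0 wave does carry energy at its predicted speed. They suggested that its absence from \cite{TW2} is due to a nonlocal choice of variables. Lai {\em et al.}\ \cite{L26} showed that several constructions of the far-zone flux agree with one another, rederived the leading energy loss for circular orbits, and discussed whether the near-zone truncation of \cite{TW1} retains all the modes. To our knowledge, neither a 2.5PN force containing all three modes nor the complete $0$PN energy loss has been obtained.

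In this paper we obtain both, without restricting the speed of the spin-2 waves, and we go half an order further in the energy loss. The main results are the $N$-body reaction force, Eq.\ (\ref{eq:force}); the binary acceleration, Eqs.\ (\ref{eq:aRR}) and (\ref{eq:Q}); the $0$PN energy loss, Eqs.\ (\ref{eq:Edot}) and (\ref{eq:K}); the $0.5$PN tail, Eq.\ (\ref{eq:Ctail}); and the period decay, Eq.\ (\ref{eq:Pdot}). Energy balance holds, and the dipole coefficient is Foster's.

Our method is to treat the reaction field as a free wave coupled to the multipole moments of the system, as in effective-field-theory treatments of GR \cite{GR10,GL12,BHK13}. The calculation is short because the conservation laws of the theory fix every nonlinear contribution to the moments that is needed. The mode decomposition, the Newtonian-order moments and the conservative PN dynamics are due to earlier authors \cite{JM04,F07,Y14,W18}. We rederive what we need in order to have everything in one gauge.

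Section \ref{sec:EOM} obtains the force on $N$ bodies and establishes energy balance. In Sec.\ \ref{sec:binary} we reduce the force to the relative motion of a binary, and in Sec.\ \ref{sec:loss} we find the energy loss, including the tail. Section \ref{sec:discussion} compares the results with \cite{TW2}. Three Appendices derive the PN Lagrangian, the vertex for mode conversion, and the orbital averages.

We set $c=1$ and use the signature $(-,+,+,+)$. The PN parameter is $\epsilon\sim v^2\sim Gm/r$, and the couplings are held fixed as $\epsilon\to0$. Parentheses, square brackets and angular brackets on indices denote symmetric, antisymmetric and symmetric trace-free parts.

\section{Radiation reaction on compact bodies to 2.5 post-Newtonian order}
\label{sec:EOM}

\subsection{Field equations and wave modes}
\label{sec:modes}

The action is
\begin{align}
S&=\frac{1}{16\pi G_0}\int\!\sqrt{-g}\,\Bigl[R-c_1\nabla_\mu u_\nu\nabla^\mu u^\nu-c_2(\nabla_\mu u^\mu)^2-c_3\nabla_\mu u^\nu\nabla_\nu u^\mu+c_4a_\mu a^\mu\Bigr]d^4x
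\nonumber\\
&\quad-\sum_A\int m_A(\gamma_A)\,d\tau_A\,,
\label{eq:action}
\end{align}
where $u^\mu$ is the unit {\AE}ther field and $a^\mu=u^\nu\nabla_\nu u^\mu$. Following \cite{E75,F07}, the mass of each body depends on its Lorentz factor $\gamma_A$ relative to the {\AE}ther. With the sensitivities defined as in \cite{TW2},
\begin{equation}
m_A(\gamma)=m_A\left[1+s_A(\gamma-1)+\tfrac12a_{sA}(\gamma-1)^2+\dots\right].
\end{equation}
We write $c_\pm=c_1\pm c_3$, $c_{14}=c_1+c_4$, $c_{123}=c_++c_2$ and $G=2G_0/(2-c_{14})$. The spin-2, spin-1 and spin-0 speeds are
\begin{equation}
v_G^2=\frac{1}{1-c_+}\,,\qquad
v_T^2=\frac{c_++c_--c_+c_-}{2c_{14}(1-c_+)}\,,\qquad
v_L^2=\frac{c_{123}(2-c_{14})}{c_{14}(1-c_+)(2+c_++3c_2)}\,.
\end{equation}
We assume that $0<c_{14}<2$ and that the three speeds are real and large compared with the velocities of the bodies. Reference \cite{TW2} treats the case $c_+=0$. It is convenient to define
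\begin{gather}
\lambda=\left(1-\tfrac12c_{14}\right)v_G^2\,,\qquad
\kappa=\frac{2+c_++3c_2}{c_{123}}=\frac{2\lambda}{c_{14}v_L^2}\,,\qquad
z_A=\frac{1}{1-s_A}\,,\qquad \nu_A=1-a_{sA}z_A\,,
\nonumber\\
\mu_A=m_A(1-s_A)\,,\qquad q_A^L=m_A-\lambda\mu_A\,,\qquad q_A^T=m_A-v_G^2\mu_A\,.
\end{gather}
Here $\mu_A$ is the inertial mass, while $q_A^L$ and $q_A^T$ will act as spin-0 and spin-1 charges.

In the asymptotic rest frame of the {\AE}ther, let $g_{00}=-1-2\phi$, $g_{0i}=N_i$, $g_{ij}=\delta_{ij}+h_{ij}$ and $u_i=b_i$. We split the action into its quadratic field part, with Lagrangian ${\cal L}_2$, and an interaction part, which contains the bodies and all terms of cubic and higher order. The exact field equations are then those of ${\cal L}_2+{\cal L}_{\rm int}$, where
\begin{equation}
{\cal L}_{\rm int}=-\rho\phi+p^iN_i+(f^i-p^i)b_i+\tfrac12\tau^{ij}h_{ij}\,.
\label{eq:Lint}
\end{equation}
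The sources $\rho$, $f^i$, $p^i$, $\tau^{ij}$ are defined as the variational derivatives of the interaction part, so they include all field nonlinearities. Since ${\cal L}_2$ is invariant under $\delta\phi=-\dot\xi_0$, $\delta N_i=\partial_i\xi_0+\dot\xi_i$, $\delta b_i=\partial_i\xi_0$, $\delta h_{ij}=2\partial_{(i}\xi_{j)}$, they obey exactly
\begin{equation}
\dot\rho+\partial_if^i=0\,,\qquad \dot p^i+\partial_j\tau^{ij}=0\,.
\label{eq:cons}
\end{equation}
At lowest order, with $\delta_A=\delta^3({\bm x}-{\bm x}_A)$,
\begin{equation}
\rho=\sum_Am_A\delta_A\,,\qquad f^i=\sum_Am_Av_A^i\delta_A\,,\qquad p^i=\sum_A\mu_Av_A^i\delta_A\,.
\end{equation}
The energy flux $f^i$ differs from the momentum density $p^i$, and this difference is the origin of dipole radiation.

Let $k_{ij}=\frac12\dot h_{ij}-\partial_{(i}N_{j)}$ and $K_{ij}=k_{ij}+\partial_{(i}b_{j)}$, with traces $k$ and $K$. The quadratic Lagrangian is
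\begin{equation}
16\pi G_0{\cal L}_2=k_{ij}k_{ij}-k^2+{\cal R}_2-c_+K_{ij}K_{ij}-c_2K^2-c_-\partial_{[i}b_{j]}\partial_{[i}b_{j]}+c_{14}(\nabla\phi+\dot{\bm b})^2\,,
\end{equation}
where ${\cal R}_2$ is the quadratic part of the lapse times the spatial curvature density. We choose the gauge $\nabla\cdot{\bm b}=0$, $h_{ij}=-2\psi\delta_{ij}+h^{\rm TT}_{ij}$, in which ${\cal R}_2=2(\nabla\psi)^2-4\nabla\phi\cdot\nabla\psi-\frac14(\partial_kh^{\rm TT}_{ij})^2$. Splitting $N_i=N_i^\perp+\partial_i\beta$ and completing squares with
\begin{equation}
\phi'=\phi-2\psi/c_{14}\,,\qquad y=\nabla^2\beta+\kappa\dot\psi\,,\qquad N_i'=N_i^\perp-(1-v_G^2)b_i\,,
\end{equation}
we find
\begin{align}
16\pi G_0{\cal L}_2&=2(1-c_+)\kappa\left[\dot\psi^2-v_L^2(\nabla\psi)^2\right]
+c_{14}\left[\dot b_i^2-v_T^2(\partial_jb_i)^2\right]
+\tfrac14(1-c_+)\left[(\dot h^{\rm TT}_{ij})^2-v_G^2(\partial_kh^{\rm TT}_{ij})^2\right]
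\nonumber\\
&\quad+c_{14}(\nabla\phi')^2-c_{123}y^2+\tfrac12(1-c_+)(\partial_jN_i')^2\,.
\label{eq:L2}
\end{align}
The fields on the second line are determined instantaneously, and vanish in a free wave. Using Eq.\ (\ref{eq:cons}) in ${\cal L}_{\rm int}$, each of the other fields has the Lagrangian $\frac12Z_a[\dot\Phi_a^2/v_a^2-(\nabla\Phi_a)^2]+S_a\Phi_a$, with
\begin{align}
\Phi_L&=-\frac{2\psi}{c_{14}}\,,& Z_L&=\frac{c_{14}}{8\pi G}\,,& S_L&=\rho+\frac{c_{14}}{2}\tau^{kk}-\frac{\lambda}{v_L^2}\nabla^{-2}\partial_i\partial_j\tau^{ij}\,,
\nonumber\\
\Phi_T&=b_i\,,& Z_T&=\frac{c_{14}v_T^2}{8\pi G_0}\,,& S_T&=(f^i-v_G^2p^i)^\perp\,,
\nonumber\\
\Phi_G&=h^{\rm TT}_{ij}\,,& Z_G&=\frac{1}{32\pi G_0}\,,& S_G&=\tfrac12(\tau^{ij})^{\rm TT}\,.
\label{eq:modes}
\end{align}
No PN approximation has been made in these equations.

\subsection{The reaction field}
\label{sec:reaction}

For a direction $\hat{\bm k}$, define
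\begin{equation}
\hat S_a(t,\hat{\bm k})=\int S_a(t+\hat{\bm k}\cdot{\bm x}/v_a,{\bm x})\,d^3x\,.
\label{eq:Shat}
\end{equation}
In this integral $\nabla^{-2}\partial_i\partial_j$ becomes $\hat k_i\hat k_j$, and the transverse projections become algebraic. At a large distance $R$, the retarded field is $\hat S_a(t-R/v_a,\hat{\bm k})/4\pi Z_aR$. Its Noether energy flux per unit area is $Z_a\dot\Phi_a^2/v_a$, so the radiated power is
\begin{equation}
{\cal F}=\sum_a\frac{1}{4\pi Z_av_a}\bigl\langle(\partial_t\hat S_a)^2\bigr\rangle_{\hat k}\,,
\label{eq:flux0}
\end{equation}
where the brackets denote an average over directions.

In the near zone we separate the retarded Green function into its time-symmetric and time-odd parts. For any function $F$ we have $[F(t-R/v)-F(t+R/v)]/2R=-v^{-1}\langle\dot F(t-\hat{\bm k}\cdot{\bm R}/v)\rangle_{\hat k}$. The odd part of the field is therefore
\begin{equation}
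\Phi_a^{\rm RR}(t,{\bm x})=-\frac{1}{4\pi Z_av_a}\bigl\langle\partial_t\hat S_a(t-\hat{\bm k}\cdot{\bm x}/v_a,\hat{\bm k})\bigr\rangle_{\hat k}\,,
\label{eq:PhiRR}
\end{equation}
a superposition of free plane waves that is regular at the source.

Now write the total field as $\Phi^{\rm RR}$ plus a remainder. Because $\Phi^{\rm RR}$ solves the linear vacuum equations, it has no cross term with the remainder in the quadratic action, and it enters only through the interaction part. Eliminating the remainder with the symmetric Green function gives the conservative action of the bodies, plus a term of first order in $\Phi^{\rm RR}$. By the definition of the sources, that term is the integral of Eq.\ (\ref{eq:Lint}) evaluated on $\Phi^{\rm RR}$. It thus includes the nonlinear couplings of the reaction field to the potentials of the bodies. Inserting Eq.\ (\ref{eq:PhiRR}), we obtain the reaction Lagrangian
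\begin{equation}
L_{\rm RR}=-\sum_a\frac{1}{4\pi Z_av_a}\bigl\langle\hat S_a\,\underline{\partial_t\hat S_a}\bigr\rangle_{\hat k}\,,
\label{eq:LRR0}
\end{equation}
in which the underlined factor is held fixed when the trajectories are varied. We may use the conservative equations of motion to simplify $\hat S_a$. The terms so dropped are removed by a shift of the trajectories that is itself of reaction order, in other words by a change of coordinates \cite{IW95}. The reaction begins at 1.5PN order, so effects quadratic in $\Phi^{\rm RR}$ begin at 3PN order.

\subsection{Multipole moments}
\label{sec:moments}

We evaluate Eq.\ (\ref{eq:Shat}) by the usual matching of near and wave zones \cite{B24,GR10}, expanding in powers of $\hat{\bm k}\cdot{\bm x}/v_a$ and discarding infinite self-fields. The nonlinear sources in the wave zone must be counted separately. The product of the static field $GM/R$, where $M=\sum_Am_A$, with a dipole wave of frequency $\omega$ changes the dipole amplitude by a fraction $GM\omega\sim\epsilon^{3/2}$. This is the tail, which we treat in Sec.\ \ref{sec:tail}. The product of two dipole waves is of relative order $\epsilon^2$. Neither affects the 2.5PN force.

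The moments of $\tau^{ij}$ are needed only at Newtonian order, where they follow from Eq.\ (\ref{eq:cons}):
\begin{gather}
\int\tau^{ij}d^3x=\frac12\frac{d^2}{dt^2}\sum_A\mu_Ax_A^ix_A^j\,,\qquad
\int\tau^{(ij}x^{k)}d^3x=\frac16\frac{d^2}{dt^2}\sum_A\mu_Ax_A^ix_A^jx_A^k\,,
\nonumber\\
T^i\equiv\int\tau^{kk}x^id^3x=\frac{d}{dt}\sum_A\mu_A\left[({\bm x}_A\cdot{\bm v}_A)x_A^i-\tfrac12x_A^2v_A^i\right].
\label{eq:virial}
\end{gather}
The field terms in the sources fall off as $R^{-4}$ at the orders considered. The surface terms that arise in these identities therefore vanish, either as $1/R$ or by angular integration. The integrals of $\rho$ and $p^i$ are conserved, and $\int f^id^3x=\dot I^i$, where $I^i=\int\rho x^id^3x$. Thus the only moment required to PN order is $I^i$.

It can be found without the explicit nonlinear terms. At Newtonian order $\phi=\psi=-U$, where $U=\sum_AGm_A/|{\bm x}-{\bm x}_A|$, while $N_i$ and $b_i$ are $O(\epsilon^{3/2})$. The PN field terms in $\rho$ are then scalars quadratic in $U$ with two spatial derivatives, and so are combinations of $U\nabla^2U$ and $\nabla^2(U^2)$. The sensitivities multiply $\gamma_A-1$, which vanishes for bodies at rest in a static field, so they enter only through the kinetic energy. Hence
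\begin{equation}
\rho=\sum_A\left(m_A+\tfrac12\mu_Av_A^2+\sigma_1m_AU\right)\delta_A+\sigma_2G^{-1}\nabla^2(U^2)\,,
\end{equation}
with constants $\sigma_1$ and $\sigma_2$ that are the same for all bodies. The last term has no monopole or dipole moment, because $U^2=G^2M^2/R^2+O(R^{-3})$. Conservation of $\int\rho\,d^3x$ under the Newtonian equation $\mu_A\dot{\bm v}_A=m_A\nabla U$ requires $\sigma_1=-1/2$. Therefore
\begin{equation}
{\bm I}=\sum_A\Bigl(m_A+\frac12\mu_Av_A^2-\frac12\sum_{B\ne A}\frac{Gm_Am_B}{r_{AB}}\Bigr){\bm x}_A\,.
\label{eq:I}
\end{equation}

In the same gauge, the conservative Lagrangian is (see Appendix \ref{app:L})
\begin{align}
L&=\sum_A\mu_A\left(\tfrac12v_A^2+\tfrac18\nu_Av_A^4\right)-\frac{G^2}{2}\sum_A\sum_{B,C\ne A}\frac{m_Am_Bm_C}{r_{AB}r_{AC}}
\nonumber\\
&\quad+\sum_{A<B}\frac{Gm_Am_B}{r_{AB}}\left[1+\frac32\left(\frac{v_A^2}{z_A}+\frac{v_B^2}{z_B}\right)+H_+{\bm v}_A\cdot{\bm v}_B+H_-({\bm n}_{AB}\cdot{\bm v}_A)({\bm n}_{AB}\cdot{\bm v}_B)\right],
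\label{eq:L}
\end{align}
where ${\bm n}_{AB}=({\bm x}_A-{\bm x}_B)/r_{AB}$, and for each pair $H_\pm=H_T\pm H_L$, with
\begin{equation}
m_Am_BH_T=\frac{(2-c_{14})q_A^Tq_B^T}{2c_{14}v_T^2}-2\lambda\mu_A\mu_B\,,\qquad
m_Am_BH_L=\frac{q_A^Lq_B^L}{c_{14}v_L^2}-\frac32\lambda\mu_A\mu_B\,.
\label{eq:H}
\end{equation}
For $c_+=0$, $H_T$ and $H_L$ equal the coefficients $D_1$ and $E_1$ of \cite{TW2}. The conserved momentum is ${\bm P}=\sum_A\partial L/\partial{\bm v}_A$.

There is an independent test of Eq.\ (\ref{eq:I}). By Eq.\ (\ref{eq:Lint}), the total source of the {\AE}ther field is $\dot{\bm I}-{\bm P}$. For two bodies this is
\begin{equation}
\sum_Am_A\left(s_A+\tfrac12a_{sA}v_A^2\right){\bm v}_A-\frac{Gm_1m_2}{r_{12}}\left[\frac{3{\bm v}_1}{z_1}+\frac{3{\bm v}_2}{z_2}+\left(H_++\tfrac12\right){\bm v}_++\left(H_-+\tfrac12\right)({\bm n}_{12}\cdot{\bm v}_+){\bm n}_{12}\right],
\label{eq:Iae}
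\end{equation}
where ${\bm v}_+={\bm v}_1+{\bm v}_2$. For $c_+=0$ it agrees in every term with $-{\cal I}^j_{\rm ae}$ in Appendix A of \cite{TW2}, which was found there by integrating the nonlinear sources directly.

With Eq.\ (\ref{eq:virial}), and omitting conserved terms, the expansion of Eq.\ (\ref{eq:Shat}) reads
\begin{align}
\hat S_L&=\frac{\hat{\bm k}}{v_L}\cdot\left(\dot{\bm I}+\frac{c_{14}}{2}\dot{\bm T}\right)
+\frac{d^2}{dt^2}\sum_A\left[\frac{c_{14}}{4}\mu_Ax_A^2+\frac{q_A^L(\hat{\bm k}\cdot{\bm x}_A)^2}{2v_L^2}\right]
+\frac{d^3}{dt^3}\sum_A\frac{q_A^L(\hat{\bm k}\cdot{\bm x}_A)^3}{6v_L^3}\,,
\nonumber\\
\hat S_T&=\left[\dot{\bm I}+\frac{d}{dt}\sum_A\frac{q_A^T{\bm v}_A(\hat{\bm k}\cdot{\bm x}_A)}{v_T}
+\frac{d^2}{dt^2}\sum_A\frac{q_A^T{\bm v}_A(\hat{\bm k}\cdot{\bm x}_A)^2}{2v_T^2}\right]^\perp,
\qquad
\hat S_G=\frac14\frac{d^2}{dt^2}\sum_A\mu_A(x_A^ix_A^j)^{\rm TT}\,.
\end{align}
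The last terms of $\hat S_L$ and $\hat S_T$ contribute only by interfering with the dipole. Carrying out the angular averages, we find
\begin{equation}
{\cal F}=\sum_\alpha C_\alpha\dot{\cal M}_\alpha^2\,,\qquad
L_{\rm RR}=-\sum_\alpha C_\alpha{\cal M}_\alpha\,\underline{\dot{\cal M}_\alpha}\,,
\label{eq:FL}
\end{equation}
with tensor indices contracted. The sum runs over seven moments. Two are dipoles,
\begin{align}
\bm{\mathcal M}_L&=\dot{\bm I}+\frac{c_{14}}{2}\dot{\bm T}+\frac{1}{10v_L^2}\frac{d^3}{dt^3}\sum_Aq_A^Lx_A^2{\bm x}_A\,,& C_L&=\frac{2G}{3c_{14}v_L^3}\,,
\nonumber\\
\bm{\mathcal M}_T&=\dot{\bm I}+\frac{1}{10v_T^2}\frac{d^2}{dt^2}\sum_Aq_A^T\left[2x_A^2{\bm v}_A-({\bm x}_A\cdot{\bm v}_A){\bm x}_A\right],& C_T&=\frac{4G_0}{3c_{14}v_T^3}\,.
\label{eq:dipoles}
\end{align}
The other five, which are needed only at Newtonian order, are
\begin{equation}
\renewcommand{\arraystretch}{1.5}
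\begin{array}{l|l|l}
 &\quad{\cal M}_\alpha&\quad C_\alpha\\ \hline
\text{spin-0 monopole}&\ \partial_t^2\sum_A\left(q_A^L/6v_L^2+c_{14}\mu_A/4\right)x_A^2\ &\ 2G/(c_{14}v_L)\\
\text{spin-0 quadrupole}&\ \partial_t^2\sum_Aq_A^Lx_A^{\langle i}x_A^{j\rangle}&\ G/(15c_{14}v_L^5)\\
\text{spin-1 quadrupole}&\ \partial_t^2\sum_Aq_A^Tx_A^{\langle i}x_A^{j\rangle}&\ G_0/(10c_{14}v_T^5)\\
\text{spin-1 magnetic dipole}\ &\ \partial_t\sum_Aq_A^T{\bm x}_A\times{\bm v}_A&\ G_0/(3c_{14}v_T^5)\\
\text{spin-2 quadrupole}&\ \partial_t^2\sum_A\mu_Ax_A^{\langle i}x_A^{j\rangle}&\ G_0/(5v_G)
\end{array}
\label{eq:five}
\end{equation}

\subsection{The force and energy balance}
\label{sec:balance}

After accelerations are eliminated, each ${\cal M}_\alpha$ is a function of positions and velocities. Varying $L+L_{\rm RR}$ gives the equations of motion
\begin{equation}
\frac{d}{dt}\frac{\partial L}{\partial{\bm v}_A}-\frac{\partial L}{\partial{\bm x}_A}
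=\sum_\alpha C_\alpha\left[\frac{d}{dt}\left(\frac{\partial{\cal M}_\alpha}{\partial{\bm v}_A}\dot{\cal M}_\alpha\right)-\frac{\partial{\cal M}_\alpha}{\partial{\bm x}_A}\dot{\cal M}_\alpha\right].
\label{eq:force}
\end{equation}
These contain all dissipative terms through 2.5PN order, for any number of bodies and for any velocity of order $\epsilon^{1/2}$ of the system relative to the {\AE}ther.

Contracting with ${\bm v}_A$ and summing over the bodies, we find that the energy $E=\sum_A{\bm v}_A\cdot\partial L/\partial{\bm v}_A-L$ satisfies
\begin{equation}
\frac{d}{dt}\left[E-\sum_{\alpha,A}C_\alpha\dot{\cal M}_\alpha\,{\bm v}_A\cdot\frac{\partial{\cal M}_\alpha}{\partial{\bm v}_A}\right]=-\sum_\alpha C_\alpha\dot{\cal M}_\alpha^2=-{\cal F}\,.
\label{eq:balance}
\end{equation}
The term added to $E$ is a local function of the state of the system and has no secular effect. The force came from the near-zone field (\ref{eq:PhiRR}), with no assumption about the flux. Equation (\ref{eq:balance}) therefore establishes energy balance through $0$PN order.

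\section{Radiation reaction in binary systems}
\label{sec:binary}

We now consider two bodies with ${\bm P}=0$, and put the origin at their center of inertia. Let ${\bm x}={\bm x}_1-{\bm x}_2=r{\bm n}$ and ${\bm v}=\dot{\bm x}$, and define
\begin{gather}
m_0=\mu_1+\mu_2\,,\quad X_A=\mu_A/m_0\,,\quad\eta=X_1X_2\,,\quad\Delta=X_1-X_2\,,\quad\mu=\eta m_0\,,\quad\bar z=M/m_0\,,
\nonumber\\
{\cal G}=Gz_1z_2\,,\qquad w=\frac{{\cal G}m_0}{r}\,,\qquad\zeta=z_1-z_2=\frac{s_1-s_2}{(1-s_1)(1-s_2)}\,,
\nonumber\\
q_L=X_2z_1+X_1z_2-\lambda\,,\qquad q_T=X_2z_1+X_1z_2-v_G^2\,,\qquad o_a=\eta\zeta-\Delta q_a\,.
\end{gather}
The second and third moments of the charges $q_A^a$ are then $\mu q_ax^ix^j$ and $\mu o_ax^ix^jx^k$, and $\mu w=Gm_1m_2/r$.

Since ${\bm P}$ is conserved by $L$, we are free to subtract $\bar z{\bm P}$ from both dipoles. Their leading term becomes $\mu\zeta{\bm v}$, which does not involve the motion of the center of inertia. In this gauge ${\bm P}$ receives no 1.5PN correction. Its 2.5PN change affects the relative motion only through PN terms, that is, at 3.5PN order. We may therefore substitute ${\bm x}_1=X_2{\bm x}$ and ${\bm x}_2=-X_1{\bm x}$ everywhere. The PN corrections to these relations change the reduced Lagrangian only at 2PN order.

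The relative Lagrangian is
\begin{equation}
L/\mu=\tfrac12v^2+w+\tfrac18\ell_1v^4+w(\ell_2v^2+\ell_3\dot r^2)-\tfrac12\ell_4w^2\,,
\label{eq:Lrel}
\end{equation}
where
\begin{equation}
\ell_1=\nu_1X_2^3+\nu_2X_1^3\,,\qquad
\ell_2=\frac32\left(\frac{X_2^2}{z_1}+\frac{X_1^2}{z_2}\right)-\eta H_+\,,\qquad
\ell_3=-\eta H_-\,,\qquad\ell_4=\frac{GM}{{\cal G}m_0}\,.
\end{equation}
It gives the conservative acceleration ${\bm a}_{\rm cons}=-(w/r)[(1+A_1v^2+A_2\dot r^2+A_3w){\bm n}+A_4\dot r{\bm v}]$, with
\begin{equation}
A_1=\ell_2+2\ell_3-\tfrac12\ell_1\,,\qquad A_2=-3\ell_3\,,\qquad A_3=-2\ell_2-2\ell_3-\ell_4\,,\qquad A_4=-\ell_1-2\ell_2\,.
\end{equation}

The PN parts of the dipoles are built from
\begin{align}
{\bm I}_{\rm PN}&=-\tfrac12\mu\Delta(v^2-w){\bm x}\,,\qquad{\bm T}=-\mu\Delta\left(v^2-\tfrac12w\right){\bm x}\,,
\nonumber\\
{\bm P}_{\rm PN}/\mu&=\tfrac12(\nu_1X_2^2-\nu_2X_1^2)v^2{\bm v}+\left[3(X_2/z_1-X_1/z_2)-\Delta H_+\right]w{\bm v}-\Delta H_-w\dot r{\bm n}\,,
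\end{align}
together with the Newtonian identities
\begin{gather}
\frac{d}{dt}(v^2{\bm x})=v^2{\bm v}-2w\dot r{\bm n}\,,\qquad\frac{d}{dt}(w{\bm x})=w{\bm v}-w\dot r{\bm n}\,,
\nonumber\\
\frac{d^3}{dt^3}(r^2{\bm x})=(6v^2-7w){\bm v}-5w\dot r{\bm n}\,,\qquad
\frac{d^2}{dt^2}(2r^2{\bm v}-r\dot r{\bm x})=(2v^2-4w){\bm v}\,.
\end{gather}
The two dipoles have the same leading term, and we work to first order in their corrections. They can thus be replaced in Eq.\ (\ref{eq:FL}) by their weighted mean $\mu\bm{\mathcal D}=(C_L\bm{\mathcal M}_L+C_T\bm{\mathcal M}_T)/C$, with coefficient $C=C_L+C_T$. We obtain
\begin{equation}
\bm{\mathcal D}=\zeta{\bm v}+(d_1v^2+d_2w){\bm v}+d_3w\dot r{\bm n}\,,
\end{equation}
where
\begin{align}
d_1&=-\frac\Delta2-\frac{\bar z}{2}(\nu_1X_2^2-\nu_2X_1^2)+\frac{C_L}{C}\left(\frac{3o_L}{5v_L^2}-\frac{c_{14}\Delta}{2}\right)+\frac{C_T}{C}\frac{o_T}{5v_T^2}\,,
\nonumber\\
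d_2&=\frac\Delta2-\bar z\left[3\left(\frac{X_2}{z_1}-\frac{X_1}{z_2}\right)-\Delta H_+\right]+\frac{C_L}{C}\left(\frac{c_{14}\Delta}{4}-\frac{7o_L}{10v_L^2}\right)-\frac{C_T}{C}\frac{2o_T}{5v_T^2}\,,
\nonumber\\
d_3&=\frac\Delta2+\bar z\Delta H_-+\frac{C_L}{C}\left(\frac{3c_{14}\Delta}{4}-\frac{o_L}{2v_L^2}\right).
\label{eq:d}
\end{align}
Differentiating with the PN acceleration gives
\begin{gather}
\dot{\bm{\mathcal D}}=-\frac wr\left[(\zeta+B_1v^2+B_2\dot r^2+B_3w){\bm n}+B_4\dot r{\bm v}\right],
\label{eq:Ddot}\\
B_1=\zeta A_1+d_1-d_3\,,\quad B_2=\zeta A_2+3d_3\,,\quad B_3=\zeta A_3+d_2+d_3\,,\quad B_4=\zeta A_4+2d_1+d_2-d_3\,.
\nonumber
\end{gather}

The magnetic dipole in Eq.\ (\ref{eq:five}) drops out, because ${\bm x}\times{\bm v}$ is constant. The three quadrupoles are proportional to $\mu\,\partial_t^2(x^{\langle i}x^{j\rangle})$, and the monopole to $\mu\,\partial_t^2r^2$. Their combined coefficients are
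\begin{equation}
C_Q=\frac{G_0}{5v_G}+\frac{G_0q_T^2}{10c_{14}v_T^5}+\frac{Gq_L^2}{15c_{14}v_L^5}\,,\qquad
C_M=\frac{G\,(2q_L+3c_{14}v_L^2)^2}{72c_{14}v_L^5}\,.
\end{equation}

There are three contributions to the reaction.

\noindent(i) For the dipole, we multiply Eq.\ (\ref{eq:force}) by the inverse of $\partial^2L/\partial v^i\partial v^j=\mu(\delta_{ij}+W_{ij})$. Here $W_{ij}=(\frac12\ell_1v^2+2\ell_2w)\delta_{ij}+\ell_1v^iv^j+2\ell_3wn^in^j$. The result is
\begin{equation}
a^i=\mu C\left[\left(\frac{\partial{\cal D}^j}{\partial v^i}-\zeta W_{ij}\right)\ddot{\cal D}^j+\left(\frac{d}{dt}\frac{\partial{\cal D}^j}{\partial v^i}-\frac{\partial{\cal D}^j}{\partial x^i}\right)\dot{\cal D}^j\right].
\end{equation}
The term in $W_{ij}$ shifts the $d_n$ in the first bracket to
\begin{equation}
\hat d_1=d_1-\tfrac12\zeta\ell_1\,,\qquad\hat d_2=d_2-2\zeta\ell_2\,,\qquad\hat d_3=d_3-2\zeta\ell_3\,.
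\end{equation}
The second term in the square brackets equals $2\zeta d_1(w^2/r^2)(v^i+2\dot rn^i)$.

\noindent(ii) For the quadrupoles, two integrations by parts in $L_{\rm RR}$ give the Burke-Thorne form $a^i=-2\mu C_Qx^j\partial_t^5(x^{\langle i}x^{j\rangle})$. We evaluate it with
\begin{equation}
n^j\partial_t^5(x^{\langle i}x^{j\rangle})=\frac{4w}{r^3}\left[(6v^2-15\dot r^2-2w)v^i-\left(18v^2-25\dot r^2+\tfrac23w\right)\dot rn^i\right].
\end{equation}

\noindent(iii) For the monopole, $\partial_t^2r^2$ equals $2w$ plus a conserved quantity, so that ${\bm a}=-4\mu C_M\dot w\nabla w$.

Adding the three, we obtain the relative reaction acceleration through 2.5PN order,
\begin{equation}
{\bm a}_{\rm RR}=-\frac{Gm_1m_2}{r^3}\Bigl[C\zeta^2({\bm v}-3\dot r{\bm n})+(Q_1v^2+Q_2\dot r^2+Q_3w)\dot r{\bm n}+(Q_4v^2+Q_5\dot r^2+Q_6w){\bm v}\Bigr],
\label{eq:aRR}
\end{equation}
where
\begin{align}
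Q_1&=C\zeta\,(2B_2-3B_1-3\hat d_1)-144C_Q\,,
\nonumber\\
Q_2&=-5C\zeta B_2+200C_Q\,,
\nonumber\\
Q_3&=-C\zeta\,(2B_1+2B_2+4B_3+B_4+4d_1+3\hat d_2+2\hat d_3)-\tfrac{16}{3}C_Q+4C_M\,,
\nonumber\\
Q_4&=C\zeta\,(B_1+B_4+3\hat d_1)+48C_Q\,,
\nonumber\\
Q_5&=C\zeta\,(B_2-3B_4-6\hat d_1)-120C_Q\,,
\nonumber\\
Q_6&=C\zeta\,(B_3-B_4-2d_1+\hat d_2)-16C_Q\,.
\label{eq:Q}
\end{align}

\section{Energy loss and orbital decay}
\label{sec:loss}

\subsection{Losses through $0$PN order}
\label{sec:0PN}

We insert Eq.\ (\ref{eq:Ddot}) into Eq.\ (\ref{eq:balance}), along with $[\partial_t^3(x^{\langle i}x^{j\rangle})]^2=\frac83(w/r)^2(12v^2-11\dot r^2)$ and $(\partial_t^3r^2)^2=4(w/r)^2\dot r^2$. The term in $w/r^4$ can be eliminated using $d(\dot r/r^3)/dt=(v^2-4\dot r^2-w)/r^4$. Writing $\doteq$ for equality up to a total time derivative, we find
\begin{equation}
\dot E\doteq-\frac{G^2m_1^2m_2^2}{r^4}\left[C\zeta^2+K_1v^2+K_2\dot r^2\right],
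\label{eq:Edot}
\end{equation}
where $K_1=32C_Q+2C\zeta(B_1+B_3)$ and $K_2=-\frac{88}{3}C_Q+4C_M+2C\zeta(B_2-4B_3+B_4)$. Explicitly,
\begin{align}
K_1&=32C_Q+2C\zeta(d_1+d_2)-C\zeta^2(\ell_1+2\ell_2+2\ell_4)\,,
\nonumber\\
K_2&=-\tfrac{88}{3}C_Q+4C_M+2C\zeta(2d_1-3d_2-2d_3)+2C\zeta^2(6\ell_2+5\ell_3+4\ell_4-\ell_1)\,.
\label{eq:K}
\end{align}
The terms containing $C\zeta$ and $C\zeta^2$ are the PN corrections to the dipole flux. In the GR limit, $K_1=32G/5$ and $K_2=-88G/15$, which is the formula of Peters and Mathews \cite{PM63}.

As a check on Eq.\ (\ref{eq:Q}), we can compute $\dot E=(\partial E/\partial{\bm v})\cdot{\bm a}_{\rm RR}$ directly and discard total derivatives. A term in $v^2\dot r^2/r^3$ remains, with coefficient proportional to $5Q_1+3Q_2+15Q_4+5Q_5$, and this vanishes identically. The same cancellation was noticed in \cite{TW2}; it is required by Eq.\ (\ref{eq:balance}), since ${\cal F}$ is quadratic in the accelerations. The other terms give
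\begin{align}
K_1&=Q_4+Q_6+C\zeta^2\left(A_1+A_3+\tfrac32\ell_1+2\ell_2\right),
\nonumber\\
K_2&=Q_3-\tfrac35Q_2+2Q_4+C\zeta^2\left(A_2-4A_3+A_4+3\ell_1-6\ell_2-4\ell_3\right),
\end{align}
in agreement with Eq.\ (\ref{eq:K}).

The angular momentum is ${\bm J}=\mu(1+\frac12\ell_1v^2+2\ell_2w)\,{\bm x}\times{\bm v}$. Differentiating it with Eq.\ (\ref{eq:aRR}), and using $(v^2-3\dot r^2-w)/r^3\doteq0$ in the 2.5PN terms, gives
\begin{equation}
\dot{\bm J}\doteq-\frac{\mu Gm_1m_2}{r^3}\,{\bm x}\times{\bm v}\,\Bigl\{C\zeta\left[\zeta+(B_1+d_1)v^2+B_2\dot r^2+(B_3+d_2)w\right]+8C_Q(2v^2-3\dot r^2+2w)\Bigr\}.
\end{equation}

\subsection{The dipole tail}
\label{sec:tail}

The next correction to the energy loss is of relative order $\epsilon^{3/2}$. At this order the binary may be replaced by a point dipole,
\begin{equation}
\rho=-{\bm I}\cdot\nabla\delta^3({\bm x})\,,\qquad{\bm f}={\bm\Sigma}\,\delta^3({\bm x})\,,\qquad p^i=\tau^{ij}=0\,,\qquad{\bm\Sigma}=\dot{\bm I}=\mu\zeta{\bm v}\,,
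\end{equation}
radiating in the static field $U=GM/R$. Consider one Fourier component ${\bm\Sigma}\propto e^{-i\omega t}$ with $\omega>0$. Let $k_a=\omega/v_a$ and $g_a=e^{ik_aR}/R$. In flat space, Eqs.\ (\ref{eq:L2}) and (\ref{eq:modes}) give for $R>0$ the sum of a spin-0 and a spin-1 wave,
\begin{align}
&\dot\phi=\frac{2G}{c_{14}}{\bm\Sigma}\cdot\nabla g_L\,,\qquad\psi=\frac{c_{14}}{2}\phi\,,\qquad\beta=\frac{\lambda}{\omega^2}\dot\phi\,;
\nonumber\\
&{\bm b}=\frac{2G_0}{c_{14}v_T^2}\left[{\bm\Sigma}\,g_T+k_T^{-2}\nabla({\bm\Sigma}\cdot\nabla g_T)\right],\qquad{\bm N}^\perp=(1-v_G^2){\bm b}\,.
\label{eq:waves}
\end{align}
The instantaneous parts of $\phi$, ${\bm b}$ and ${\bm N}$ have been omitted, because together they form the gauge transformation with $\xi_0=-(2G_0/c_{14}\omega^2)\,{\bm\Sigma}\cdot\nabla R^{-1}$.

Define the response ${\cal R}(\omega)$ by coupling the retarded field to the conjugate source, $\int{\cal L}_{\rm int}\,d^3x={\cal R}\,|{\bm\Sigma}|^2$. The mean work done by the source is $\omega^{-1}{\rm Im}\,{\cal R}$ times the mean of $\dot{\bm\Sigma}^2$. In flat space ${\rm Im}\,{\cal R}=\omega C$. To first order in $GM$,
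\begin{equation}
\delta{\cal R}\,|{\bm\Sigma}|^2=V[\Phi',\Phi]\,.
\end{equation}
Here $\frac12V[\Phi,\Phi]$ is the part of the cubic Lagrangian that is linear in $U$, and $\Phi$ is the field (\ref{eq:waves}). The field $\Phi'$ is the advanced field of the conjugate source, given by the same expressions with ${\bm\Sigma}\to{\bm\Sigma}^*$ and the same $g_a$.

The response is analytic for ${\rm Im}\,\omega>0$, and is real when $\omega$ is imaginary. By dimensional analysis, $\delta{\cal R}=G^2M\omega^2[\chi_1+\chi_2\ln(-i\omega)]$ with $\chi_1$ and $\chi_2$ real. Only the logarithm dissipates energy. Its coefficient is fixed by the $dR/R$ term in the small-$R$ expansion of the integral $V$. Total derivatives contain no such term, and neither do interactions localized at the origin. We may therefore integrate by parts and use the linear vacuum equations freely. This also shows that the result does not depend on the gauge or on the choice of field variables.

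By spherical symmetry we may average over the direction of ${\bm\Sigma}$. Every term of $V$ then consists of the product $Ug_ag_b$, acted on by gradients that are contracted in pairs. Since $\nabla^2U=0$ and $\nabla^2g_a=-k_a^2g_a$, integration by parts replaces each contraction by a number:
\begin{equation}
\nabla g_a\cdot\nabla g_b\to\tfrac12(k_a^2+k_b^2)\,g_ag_b\,,\qquad
\nabla U\cdot\nabla g_a\to\tfrac12(k_a^2-k_b^2)\,Ug_a\,.
\label{eq:rules}
\end{equation}
Only one integral is left,
\begin{equation}
{\rm Im}\int Ug_ag_b\,d^3x=4\pi GM\int_0^\infty\frac{\sin(k_a+k_b)R}{R}\,dR=2\pi^2GM\,.
\label{eq:master}
\end{equation}

When both waves have the same spin, Eq.\ (\ref{eq:rules}) removes every gradient of $U$, and we may compute the vertex as if $U$ were constant. The background $g_{00}=-(1-2U)$, $g_{ij}=(1+2U)\delta_{ij}$ is then flat, and the coordinate speed of the wave is $v_a(1-2U)$. Hence $V=4Z_ak_a^2\int U\Phi_a'\Phi_a\,d^3x$. With Eqs.\ (\ref{eq:waves}) -- (\ref{eq:master}), this gives
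\begin{equation}
{\rm Im}\,\delta{\cal R}_{aa}=2\pi GMk_a\,\omega C_a\,,\qquad a=L,T\,.
\label{eq:diag}
\end{equation}
This is the Coulomb enhancement familiar from GR \cite{BS93}, evaluated at the speed of each mode.

The gradient of $U$ also converts one kind of wave into the other. In Appendix \ref{app:vertex} we show that the corresponding Lagrangian reduces to
\begin{equation}
L_{LT}=-\frac{c_{14}}{8\pi G}\left(1+\frac{v_G^2}{v_T^2}\right)\int U\,{\bm b}\cdot\nabla\dot\phi\,d^3x\,.
\label{eq:LLT}
\end{equation}
It contributes twice to $V$, because either wave can be the primed one. By Eq.\ (\ref{eq:rules}),
\begin{equation}
\left(\delta_{ij}+k_T^{-2}\partial_i\partial_j\right)g_T\;\partial_i\partial_jg_L\to\frac{(k_L^2-k_T^2)^2}{4k_T^2}\,g_Tg_L\,.
\end{equation}
Including the factor $1/3$ from the average over directions, we obtain
\begin{equation}
{\rm Im}\,\delta{\cal R}_{LT}=-2\,\frac{c_{14}}{8\pi G}\left(1+\frac{v_G^2}{v_T^2}\right)\frac{4GG_0}{3c_{14}^2v_T^2}\,\frac{(k_L^2-k_T^2)^2}{4k_T^2}\,2\pi^2GM\,.
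\label{eq:mixed}
\end{equation}
Spin-2 waves have no dipole component and do not take part. Adding Eqs.\ (\ref{eq:diag}) and (\ref{eq:mixed}), we find that each Fourier component of the dipole radiates with $C$ replaced by $C+2\pi GM|\omega|\,C_{\rm tail}$, where
\begin{equation}
C_{\rm tail}=\frac{C_L}{v_L}+\frac{C_T}{v_T}-\frac{G_0}{12c_{14}}\left(1+\frac{v_G^2}{v_T^2}\right)\left(\frac{1}{v_L^2}-\frac{1}{v_T^2}\right)^2.
\label{eq:Ctail}
\end{equation}
The last term is never positive, and vanishes only if $v_L=v_T$. It survives in the limit $v_T\to\infty$, which corresponds to khronometric theory \cite{J14}. In that limit $C_{\rm tail}=(14+c_{14})C_L/16v_L$, so that for small couplings the tail is $7/8$ of what the Coulomb factor alone would give.

\subsection{Period decay and frequency sweep}
\label{sec:period}

Let $P_b=2\pi/\Omega_r$ be the radial period and $e$ the eccentricity in the PN Kepler equation, and define $x=({\cal G}m_0\Omega_r)^{2/3}$. In Appendix \ref{app:avg} we average Eq.\ (\ref{eq:Edot}) over the PN orbit and find the PN relation between $E$ and $P_b$. Including the tail, the result through $0.5$PN order is
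\begin{align}
\frac{\dot P_b}{P_b}&=-\frac{3\mu\Omega_r^2}{(1-e^2)^{7/2}}\biggl\{C\zeta^2(1-e^2)\left(1+\tfrac12e^2\right)\left[1-\left(\tfrac52\ell_1+\tfrac83\ell_2+\tfrac83\ell_3\right)x\right]
\nonumber\\
&\qquad+\Bigl[4C\zeta^2(\ell_1+2\ell_2+\ell_3)\left(1+\tfrac32e^2\right)+K_1\left(1+\tfrac72e^2+\tfrac12e^4\right)+K_2\left(\tfrac12e^2+\tfrac18e^4\right)\Bigr]x\biggr\}
\nonumber\\
&\quad-6\pi\mu\Omega_r^2\,\ell_4C_{\rm tail}\,\zeta^2F(e)\,x^{3/2}\,,
\label{eq:Pdot}
\end{align}
where, in terms of Bessel functions,
\begin{equation}
F(e)=2\sum_{p=1}^\infty p^3\left[J_p'(pe)^2+\frac{1-e^2}{e^2}J_p(pe)^2\right],\qquad F(0)=1\,.
\label{eq:Fe}
\end{equation}
For a circular orbit of azimuthal frequency $\Omega$, with $x_\Omega=({\cal G}m_0\Omega)^{2/3}$,
\begin{equation}
\dot\Omega=3\mu\Omega^3\left\{C\zeta^2+\left[K_1+C\zeta^2\left(\tfrac56\ell_1+\tfrac83\ell_2+\tfrac23\ell_4\right)\right]x_\Omega+2\pi\ell_4C_{\rm tail}\,\zeta^2x_\Omega^{3/2}\right\}.
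\label{eq:sweep}
\end{equation}
This equation determines the gravitational-wave phase through $0.5$PN order.

\section{Discussion}
\label{sec:discussion}

\subsection{The dipole term}

For $c_+=0$, the coefficient of the 1.5PN force is
\begin{equation}
C=\frac G3\left[\frac{2}{c_{14}v_L^3}+\frac{2(2-c_{14})}{c_1v_T}\right].
\end{equation}
This is the coefficient of the far-zone flux \cite{F07,Y14}. The speed $v_L$ enters the near zone through Eq.\ (\ref{eq:PhiRR}), which gives the potential $\phi^{\rm RR}=-C_L\,{\bm x}\cdot\partial_t^3{\bm I}$. In \cite{TW2} the square bracket is replaced by $1+3(2-c_{14})/c_1v_T$. The two expressions coincide when $v_L=v_T=1$, where both equal $6/c_{14}-2$.

This supports the diagnoses offered in \cite{AVB26,L26}, and suggests a simple way to view the difficulty. The variables of \cite{TW1} obey wave equations that do not contain $v_L$, and the differences between speeds are restored through superpotentials. In Fourier space, with $W=1-1/v_L^2$, such a procedure resembles the expansion
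\begin{equation}
\frac{1}{k^2-\omega^2/v_L^2}=\sum_{n=0}^\infty\frac{(-W\omega^2)^n}{(k^2-\omega^2)^{n+1}}\,.
\end{equation}
For the conservative field $k\gg\omega$, and successive terms are of higher PN order. The reaction field comes from the pole at $k\sim\omega$, where all the terms are of the same order. A truncated series then gives the conservative dynamics correctly, but gives the reaction correctly only when the speeds are equal. Our derivation does not rely on this interpretation.

\subsection{The higher-order terms}

The special case $c_+=0$, $v_L=v_T=1$ allows us to test Eq.\ (\ref{eq:K}) against the very different calculation of \cite{TW2}, whose first arXiv version we use. For vanishing sensitivities we find
\begin{equation}
K_1=\tfrac{8}{15}G\,(12-5c_{14})\,,\qquad K_2=-\tfrac{8}{15}G\left(11-\tfrac{25}{4}c_{14}\right),
\end{equation}
in agreement with their result. The terms proportional to $a_{sA}$ also agree. For $s_2=0$ and $a_{sA}=0$, the terms of order $1/c_{14}$ are
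\begin{equation}
K_1=\frac{G\zeta^2}{3c_{14}}\left[12-(48-12s_1)X_2+(2+30s_1)X_2^2\right],\qquad
K_2=\frac{G\zeta^2}{3c_{14}}\left[42+(156-192s_1)X_2-2X_2^2\right].
\end{equation}
Both follow from their Appendix C as well. This is a stringent test, since it involves the PN acceleration, the PN energy dipole and the retardation terms in both of Eqs.\ (\ref{eq:dipoles}).

The agreement at unit speeds is not complete. Their coefficient ${\cal K}_1^{10}$ contains an additional term $-\frac{5}{16}(2-c_{14})\,\eta\,s_1s_2(s_1-s_2)^2/c_{14}$, and there are further differences of order $c_{14}^0$. At order $c_{14}^{-2}$, where the first of these appears, the flux is fixed by the PN acceleration and by Eq.\ (\ref{eq:Iae}), on which the two calculations agree. We therefore attribute these differences to algebraic slips in the long expressions of \cite{TW2}, although we have not traced all of them.

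Away from unit speeds, the results differ even for vanishing sensitivities. With $c_+=0$ we then find $K_1=\frac{8}{15}G(12-6c_{14}+c_{14}/v_L^5)$, whereas the coefficient in \cite{TW2} is independent of $v_L$.

Taherasghari and Will were right that the far-zone formulas were incomplete at $0$PN order. For small couplings of comparable size, the sensitivities of neutron stars are of order $c_{14}$ \cite{F07,Y14}, and so are $\zeta$ and the $d_n$. The new terms in Eq.\ (\ref{eq:K}) are then of order $Gc_{14}$. This is the same order as the departure of $C_Q$ from its GR value, which those formulas retain.

Our results are formal PN expansions for the point-particle action (\ref{eq:action}), and they omit spin, tides and absorption by the bodies. The conservative 2PN terms do not enter at the orders considered, and we have not computed them. Equations (\ref{eq:FL}) -- (\ref{eq:balance}) allow for motion of the system through the {\AE}ther, while the explicit binary formulas assume ${\bm P}=0$. The $1$PN energy loss will require the dipoles to 2PN order, the remaining moments to 1PN order, and the nonlinear interaction of two dipole waves.

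\appendix

\section{The post-Newtonian Lagrangian}
\label{app:L}

The Lagrangian (\ref{eq:L}) is known \cite{F07,Y14,W18}. We derive its velocity-dependent terms here to confirm that it holds in the gauge of Eq.\ (\ref{eq:I}).

The static limit of Eqs.\ (\ref{eq:Lint}) and (\ref{eq:L2}) gives $\psi=-U$ and $\phi'=(2/c_{14}-1)U$, so that $\phi=-U$. To PN order, the static isotropic metric is that of GR with $G$ as Newton's constant \cite{FJ06}. The sensitivities do not affect static sources, so the velocity-independent terms of $L$ are those of GR. A body moving in this metric has the Lagrangian $-(1-U)\,m_A(\gamma)/\gamma$, where $\gamma^{-2}=1-(1+4U)v_A^2$. Its velocity-dependent part is
\begin{equation}
\tfrac12\mu_Av_A^2(1+3U)+\tfrac18\mu_A\nu_Av_A^4\,.
\end{equation}

The remaining terms come from the fields of order $\epsilon^{3/2}$. Eliminating $N_i'$ and $b_i$ from Eqs.\ (\ref{eq:Lint}) and (\ref{eq:L2}) gives, for each pair of bodies in Fourier space,
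\begin{equation}
\frac{8\pi G_0}{k^2}\left[\frac{q_A^Tq_B^T}{c_{14}v_T^2}-2v_G^2\mu_A\mu_B\right]{\bm v}_A^\perp\cdot{\bm v}_B^\perp=\frac{8\pi G}{k^2}\,m_Am_BH_T\,{\bm v}_A^\perp\cdot{\bm v}_B^\perp\,.
\end{equation}
In the scalar sector, let $\sigma_f=\nabla^{-2}\nabla\cdot{\bm f}$ and $\sigma_p=\nabla^{-2}\nabla\cdot{\bm p}$, so that $\dot\psi=-4\pi G\sigma_f$. Eliminating $y$, and using $1/c_{123}=v_G^2(\kappa-3)/2$ and $G_0v_G^2=G\lambda$, leaves
\begin{equation}
\frac{\kappa\dot\psi^2}{8\pi G\lambda}+\kappa\dot\psi\sigma_p+\frac{4\pi G_0}{c_{123}}\sigma_p^2
=2\pi G\left[\frac{2(\sigma_f-\lambda\sigma_p)^2}{c_{14}v_L^2}-3\lambda\sigma_p^2\right].
\end{equation}
For each pair this is $8\pi Gm_Am_BH_L(\hat{\bm k}\cdot{\bm v}_A)(\hat{\bm k}\cdot{\bm v}_B)/k^2$. The Fourier transforms of $8\pi(\delta_{ij}-\hat k_i\hat k_j)/k^2$ and $8\pi\hat k_i\hat k_j/k^2$ are $(\delta_{ij}+n_in_j)/r$ and $(\delta_{ij}-n_in_j)/r$, respectively. This yields Eqs.\ (\ref{eq:L}) and (\ref{eq:H}).

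\section{The mode-conversion vertex}
\label{app:vertex}

In both the static field and the spin-0 wave, the {\AE}ther is normal to the surfaces of constant $t$. We may therefore find the vertex by varying the exact action about such a configuration in the direction of the spin-1 wave. In this Appendix $N$, $h_{ij}$, $D_i$ and $K_{ij}$ denote the full lapse, spatial metric, spatial derivative and extrinsic curvature, and $a_i=\partial_i\ln N$.

First vary $u_i$ by $b_i$ at fixed metric. The twist term does not contribute, because it is quadratic in a quantity that vanishes. The other terms change by
\begin{gather}
\delta(\nabla_\mu u^\mu)=N^{-1}D_i(Nb^i)\,,\qquad\delta(\nabla_\mu u^\nu\nabla_\nu u^\mu)=2N^{-1}K^{ij}D_i(Nb_j)\,,
\nonumber\\
\delta(a_\mu a^\mu)=2N^{-1}a^i\,{\cal T}b_i\,,
\end{gather}
where ${\cal T}$ is $\partial_t$ minus the Lie derivative along the shift. Integrating by parts,
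\begin{equation}
8\pi G_0\,\delta S=\int b_j\left[N\sqrt h\,D_i(c_+K^{ij}+c_2Kh^{ij})-c_{14}{\cal T}(\sqrt h\,a^j)\right]d^4x\,.
\end{equation}
Next vary the shift at fixed $u_i=0$. This gives
\begin{equation}
8\pi G_0\,\delta S=\int\sqrt h\,\delta N_j\,D_i\left[(1-c_+)K^{ij}-(1+c_2)Kh^{ij}\right]d^4x\,.
\end{equation}
For the spin-1 wave we may take $\delta N_j=N(1-v_G^2)b_j$. The factor $N$ is harmless, because it multiplies a field equation that is satisfied at linear order. In the sum of the two variations, the terms in $D_iK^{ij}$ cancel. With $c'=c_{123}v_G^2$ and ${\cal T}(\sqrt h\,h^{jk})=N\sqrt h\,(Kh^{jk}-2K^{jk})$, what remains is
\begin{equation}
8\pi G_0\,\delta S=\int\sqrt h\,b^j\left[\partial_j\Xi-(c'+c_{14})NKa_j+2c_{14}NK_j{}^ka_k\right]d^4x\,,\qquad\Xi=c'NK-c_{14}{\cal T}\ln N\,.
\end{equation}

For the spin-0 wave (\ref{eq:waves}),
\begin{equation}
K_{jk}=-\tfrac12c_{14}\dot\phi\,\delta_{jk}-\frac{\lambda}{\omega^2}\partial_j\partial_k\dot\phi\,,\qquad
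K=\left(\frac{\lambda}{v_L^2}-\frac32c_{14}\right)\dot\phi=\frac{c_{14}}{c'}\dot\phi\,.
\end{equation}
Thus $\Xi$ vanishes at linear order. Its quadratic part drops out because $\nabla\cdot{\bm b}=0$. The static field has $K_{jk}=0$ and $a_j=-\partial_jU$, so the term containing one factor of each field is
\begin{equation}
8\pi G_0L_{LT}=c_{14}\int b_j\,\partial_kU\left[\left(1-\frac{c_{14}}{2}+\frac{\lambda}{v_L^2}\right)\dot\phi\,\delta_{jk}+\frac{2\lambda}{\omega^2}\partial_j\partial_k\dot\phi\right]d^3x\,.
\end{equation}
We integrate the first term by parts and apply Eq.\ (\ref{eq:rules}) to the second. The terms in $1/v_L^2$ cancel, leaving
\begin{equation}
8\pi G_0L_{LT}=-c_{14}\left(1-\frac{c_{14}}{2}+\frac{\lambda}{v_T^2}\right)\int U\,{\bm b}\cdot\nabla\dot\phi\,d^3x\,,
\end{equation}
which is Eq.\ (\ref{eq:LLT}).

\section{Orbital averages}
\label{app:avg}

We use the method of Damour and Deruelle \cite{DD85}, in units where ${\cal G}m_0=1$. From Eq.\ (\ref{eq:Lrel}), the reduced energy is
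\begin{equation}
{\cal E}=E/\mu=\tfrac12v^2-w+\tfrac38\ell_1v^4+w(\ell_2v^2+\ell_3\dot r^2)+\tfrac12\ell_4w^2\,.
\end{equation}
With $j=J/\mu$, the radial equation is $\dot r^2=\alpha_0+2\alpha_1/r+\alpha_2/r^2+\alpha_3/r^3$, where
\begin{equation}
\alpha_0=2{\cal E}-3\ell_1{\cal E}^2\,,\quad\alpha_1=1-(3\ell_1+2\ell_2+2\ell_3){\cal E}\,,\quad\alpha_2=-j^2[1+O(\epsilon)]\,,\quad\alpha_3=2j^2(\ell_1+2\ell_2+\ell_3)\,.
\end{equation}
The substitution $r=\bar r-(\ell_1+2\ell_2+\ell_3)$ removes the cubic term. The motion of $\bar r$ is then Keplerian, $\bar r=\bar a(1-e\cos\xi)$ and $\Omega_rt=\xi-e\sin\xi$, with $\bar a=-\alpha_1/\alpha_0$ and $\Omega_r^2\bar a^3=\alpha_1$. It follows that
\begin{align}
{\cal E}&=-\tfrac12x\left[1+\left(\tfrac14\ell_1+\tfrac23\ell_2+\tfrac23\ell_3\right)x\right],
\nonumber\\
\left\langle r^{-4}\right\rangle&=x^4\frac{1+\frac12e^2}{(1-e^2)^{5/2}}\left[1-\tfrac23(3\ell_1+2\ell_2+2\ell_3)x\right]+4(\ell_1+2\ell_2+\ell_3)\,x^5\frac{1+\frac32e^2}{(1-e^2)^{7/2}}\,,
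\nonumber\\
\left\langle v^2r^{-4}\right\rangle&=x^5\frac{1+\frac72e^2+\frac12e^4}{(1-e^2)^{7/2}}\,,\qquad
\left\langle\dot r^2r^{-4}\right\rangle=x^5\frac{\frac12e^2+\frac18e^4}{(1-e^2)^{7/2}}\,.
\end{align}
The $p$th harmonic of a Keplerian orbit contributes $2x^4p^2[J_p'(pe)^2+(e^{-2}-1)J_p(pe)^2]$ to the mean squared acceleration. Weighting it by $2\pi GMp\,\Omega_rC_{\rm tail}\mu^2\zeta^2$, with $GM\Omega_r=\ell_4x^{3/2}$, gives the function (\ref{eq:Fe}). Equation (\ref{eq:Pdot}) then follows from $\dot P_b/P_b=-3\dot x/2x$.

For a circular orbit, the equation of motion gives
\begin{equation}
w=x_\Omega\left[1+\tfrac16(\ell_1+2\ell_2+2\ell_4)x_\Omega\right],\qquad
{\cal E}=-\tfrac12x_\Omega\left[1-\tfrac1{12}(\ell_1+8\ell_2-4\ell_4)x_\Omega\right],
\end{equation}
from which Eq.\ (\ref{eq:sweep}) follows. It agrees with the limit $e\to0$ of Eq.\ (\ref{eq:Pdot}) when the periastron advance, $\Omega/\Omega_r=1+(\frac12\ell_1+2\ell_2+\ell_3-\frac12\ell_4)x$, is taken into account.

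\end{document}
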